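\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hs}{\overline{\mathbb H}\setminus\{0\}}
\newcommand{\F}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Capacity and boundary proximity of SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
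\maketitle

\begin{abstract}
For $\kappa\in(0,8)$, we show that the probability that chordal $\SLE_\kappa$ hits a Borel subset of the closed upper half plane is comparable to an explicit capacity of that set, with constants depending only on $\kappa$. A Wiener test follows, which decides for every Borel set whether its intersection with the curve is bounded. For graphs of functions, this removes the regularity assumption from the boundary proximity theorem of Schramm and Zhou. It also follows that a subset of the open half plane is hit with positive probability exactly when its Riesz capacity of order $1-\kappa/8$ is positive, and that $\SLE_\kappa$ is intersection-equivalent to a fractal percolation. These two statements answer questions of Schramm and of Liu and Zhuang.
\end{abstract}

\section{Introduction}

Schramm--Loewner evolutions ($\SLE$) are the random planar curves that arise as scaling limits of interfaces in critical lattice models; see \cite{lawler} for background. Their basic properties were established in \cite{RS} and their dimension in \cite{beffara}. The probability that the curve passes near finitely many given points is also well understood \cite{LW,LR,RZ1,RZ2}. This paper concerns the probability that it meets a general set.

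Let $W_t=\sqrt\kappa B_t$, where $B$ is a standard Brownian motion, and for $z$ in the upper half plane $\HH$ solve
$$
\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z .
$$
The chordal $\SLE_\kappa$ curve $\gamma$ is the continuous path in $\overline\HH$ such that $g_t$ is defined on the unbounded component $H_t$ of $\HH\setminus\gamma[0,t]$. It starts at $0$ and tends to $\infty$ \cite{RS}. We write $\gamma$ also for its trace. For $\kappa\ge8$ the trace is $\overline\HH$, so we assume throughout that $0<\kappa<8$, and set
$$
\alpha:=1-\kappa/8,\qquad s:=8/\kappa-1 .
$$
Note that $0<\alpha<1\wedge s$.

Schramm and Zhou \cite{SZ} considered, for $\kappa\le4$, the graph $\Gamma^h:=\{x+ih(x):x\ge r\}$ of a continuous function $h:[r,\infty)\to(0,\infty)$. Put $\Lambda(x):=h(x)^{s-1}$ if $\kappa<4$, and $\Lambda(x):=1/\log(2\vee x/h(x))$ if $\kappa=4$. Assuming that $\Lambda(x)/\Lambda(u)$ is bounded for $r\le x\le u\le2x$, they proved that $\gamma\cap\Gamma^h$ is a.s.\ bounded if
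\begin{equation}\label{e.SZ}
\int_r^\infty \Lambda(x)\,x^{-s}\,dx<\infty,
\end{equation}
and a.s.\ unbounded otherwise. Wang and Wu \cite{WW} carried this test over to $\SLE_\kappa(\rho)$. For general closed sets, Schramm \cite[Problem 7.2]{ICM} asked for a criterion deciding whether the set is hit with positive probability. Liu and Zhuang recently recalled this problem, and asked whether $\SLE_\kappa$ is intersection-equivalent to a fractal percolation \cite[Problem 8.9]{LZ}.

For $z,w\in\Hs$ define
$$
K(z,w):=\frac{(|z|+|w|)^s}{|z-w|^{\alpha}\,|z-\bar w|^{s-\alpha}},
$$
with $K(z,z)=\infty$. The energy of a measure $\mu$ is $I(\mu):=\iint K\,d\mu\,d\mu$, and the capacity of a Borel set $A$ is
$$
\Cp(A):=\sup\{1/I(\mu):\mu\text{ is a probability measure on }A\}.
$$
Our main result is the analogue for $\SLE$ of Kakutani's theorem \cite{kakutani}, in the quantitative form given for Markov chains and Brownian motion in \cite{BPP}.

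\begin{theorem}\label{t.main}
Let $\kappa\in(0,8)$. There is a constant $C$, depending only on $\kappa$, such that every Borel set $A\subset\Hs$ satisfies
$$
C^{-1}\Cp(A)\le P(\gamma\cap A\ne\emptyset)\le C\,\Cp(A).
$$
\end{theorem}

The estimate is uniform up to the boundary and over all scales. It therefore settles the proximity question for arbitrary sets.

\begin{theorem}\label{t.wiener}
Let $\kappa\in(0,8)$, let $A\subset\Hs$ be Borel, and put $A_n:=\{z\in A:2^n\le|z|<2^{n+1}\}$. Then $\gamma\cap A$ is a.s.\ bounded if
$$
\sum_{n\ge0}\Cp(A_n)<\infty,
$$
and a.s.\ unbounded otherwise. Similarly, $\gamma\cap A$ is a.s.\ at positive distance from $0$ if $\sum_{n<0}\Cp(A_n)<\infty$, and a.s.\ accumulates at $0$ otherwise.
\end{theorem}

For graphs the test can be made more explicit. Given $h$, let
$$
\bar h(x):=h(x)\wedge(x/2),\qquad h^*(x):=\sup_{u\ge r}\bigl(\bar h(u)-|x-u|\bigr).
$$
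Thus $h^*$ is the least $1$-Lipschitz majorant of $\bar h$, and $h^*(x)\le x/2$.

\begin{theorem}\label{t.graph}
Let $\kappa\in(0,4]$ and $r>0$, and let $h:[r,\infty)\to(0,\infty)$ be any continuous function. Then $\gamma\cap\Gamma^h$ is a.s.\ bounded if the following condition holds, and a.s.\ unbounded if it fails.
\begin{enumerate}
\item[(i)] For $\kappa<4$: $\displaystyle\int_r^\infty h^*(x)^{s-1}x^{-s}\,dx<\infty$.
\item[(ii)] For $\kappa=4$: $\displaystyle\sum_{n:\,2^n\ge r}c_n<\infty$, where
$$
\frac1{c_n}:=\inf_\mu\iint\frac{2^n\,d\mu(x)\,d\mu(u)}{|x-u|+\bar h(x)+\bar h(u)}
$$
and $\mu$ ranges over the probability measures on $[2^n,2^{n+1})$.
\end{enumerate}
\end{theorem}

Without a regularity assumption, \eqref{e.SZ} is not the correct condition. When $\kappa=4$ it is not correct even for Lipschitz functions; see Remark~\ref{r.ex}.

Let $\Cp_\beta$ denote the Riesz capacity, defined as above with the kernel $|z-w|^{-\beta}$. Fractal percolation with parameter $q$ in a closed square is obtained by dividing the square into four equal closed squares, keeping each independently with probability $q$, and repeating this forever in the squares that are kept. The next statement answers the two questions mentioned above.

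\begin{corollary}\label{c.polar}
Let $\kappa\in(0,8)$.
\begin{enumerate}
\item[(i)] A Borel set $A\subset\Hs$ is hit by $\gamma$ with positive probability if and only if $\Cp_{1-\kappa/8}(A\cap\HH)>0$ or $\Cp_{8/\kappa-1}(A\cap\R)>0$.
\item[(ii)] Let $\mathcal P$ be the limit set of fractal percolation with parameter $2^{\kappa/8-1}$ in a closed square $Q\subset\HH$. For closed $A\subset Q$, the probabilities $P(\gamma\cap A\ne\emptyset)$ and $P(\mathcal P\cap A\ne\emptyset)$ agree up to factors depending only on $\kappa$ and $Q$.
\end{enumerate}
\end{corollary}

The lower bound in Theorem~\ref{t.main} is a routine second moment consequence of the estimates of Rezaei and Zhan \cite{RZ1,RZ2}. The new part is the upper bound. As in \cite{BPP}, we estimate the energy of the hitting distribution. As in \cite{SZ}, we integrate local martingales against a measure and show that the integral is large when the curve reaches the set. Near the real line, a deterministic lemma of \cite{SZ} does this. In the interior, the past of the curve may hide the measure from the tip, and the point at which the set is hit may be exceptional in just this way. We group the scales according to their contribution to the potential, and show by a union bound that, simultaneously for all points of the curve, a fixed proportion of each large group stays visible. We do not treat $\SLE_\kappa(\rho)$.

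Section~\ref{s.mart} introduces the local martingales and proves the visibility estimate. Theorem~\ref{t.main} and Corollary~\ref{c.polar} are proved in Section~\ref{s.hit}, and Theorems~\ref{t.wiener} and~\ref{t.graph} in Section~\ref{s.prox}.

\section{The local martingales and their properties}\label{s.mart}

\subsection{Basic properties}

The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\kappa$. We write $B(z,r)$ for an open disk, $|\mu|$ for the total mass of $\mu$, and $(\F_t)$ for the usual augmented filtration of $W$.

Let $f_t:=g_t-W_t$, and let $T_z$ be the lifetime of the solution of Loewner's equation started at $z$. For $t\ge T_z$ we set $f_t(z):=0$. If $u$ is a finite stopping time, let $\gamma^u$ be the curve driven by $W_{u+\cdot}-W_u$. It is an $\SLE_\kappa$ independent of $\F_u$, and $f_u^{-1}$ maps it to $\gamma(u+\cdot)$. Put
$$
\rho(u,t):=\max\{|\gamma^u(v)|:0\le v\le t-u\}.
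$$
By \cite[(3.12)]{lawler}, $|g_t(w)-w|\le3\rho(0,t)$ on $H_t$, and hence $|W_t|\le4\rho(0,t)$. Points of $\HH\setminus H_t$ have modulus at most $\rho(0,t)$. Applying these facts to $\gamma^u$ gives
\begin{equation}\label{e.move}
|f_t(w)-f_u(w)|\le7\rho(u,t)\qquad(w\in\HH,\ t\ge u).
\end{equation}

For $z\in\Hs$ and $0<r\le|z|$, define
$$
\phi(z,r):=\frac{r^\alpha\,(r\vee\Im z)^{s-\alpha}}{|z|^s},
$$
and let $\phi(z,r):=1$ for $r>|z|$. Then $\phi(z,r)\le\phi(z,br)\le b^s\phi(z,r)$ for $b\ge1$. If $r\le\Im z$, then $\phi(z,r)=r^\alpha G(z)$, where
$$
G(z):=(\Im z)^{s-\alpha}|z|^{-s}.
$$
Since $|z-\bar w|\asymp|z-w|\vee\Im z$ and $|z|+|w|\asymp|z-w|\vee|z|$, we have
\begin{equation}\label{e.K}
K(z,w)\asymp1/\phi(z,|z-w|).
\end{equation}
The following upper bounds are the cases $n=1,2$ of \cite[Theorem 1.1]{RZ1}. The lower bound is contained in \cite{RZ2}.

\begin{prop}\label{p.RZ}
Let $z,w\in\Hs$, $r>0$ and $0<\eps<|z|\wedge|w|\wedge|z-w|$. Then
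\begin{gather}
P(\dist(z,\gamma)\le r)\asymp\phi(z,r),\label{e.one}\\
P(\dist(z,\gamma)\le\eps,\ \dist(w,\gamma)\le\eps)\lesssim\frac{\phi(z,\eps)\,\phi(w,\eps)}{\phi(w,|z-w|)}.\label{e.two}
\end{gather}
\end{prop}

For $z\in\HH$ and $t<T_z$, set
$$
\Upsilon_t(z):=\frac{\Im f_t(z)}{|f_t'(z)|},\qquad S_t(z):=\frac{\Im f_t(z)}{|f_t(z)|},\qquad M_t(z):=\Upsilon_t(z)^{-\alpha}S_t(z)^s .
$$
For $x>0$ and $t<T_x$, set $M^x_t:=(f_t'(x)/f_t(x))^s$. We let $S_t$, $M_t$ and $M_t^x$ be $0$ from the lifetime on. Thus $M_0(z)=G(z)$ and $M_0^x=x^{-s}$. By Koebe's theorem,
\begin{equation}\label{e.koebe}
\Upsilon_t(z)/2\le\dist(z,\partial H_t)\le2\Upsilon_t(z).
\end{equation}
Together with \eqref{e.one}, this gives
\begin{equation}\label{e.crad}
P\Bigl(\inf_{t<T_z}\Upsilon_t(z)\le\theta\,\Im z\Bigr)\lesssim\theta^\alpha S_0(z)^s\qquad(0<\theta\le1/4).
\end{equation}
By It\^o's formula, $M_t(z)$ and $M_t^x$ are local martingales up to their lifetimes. By Fatou's lemma, they are supermartingales on $[0,\infty)$.

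\begin{lemma}\label{l.doob}
Let $\mu$ be a finite measure on $\Hs$, and let $Z_t$ be either
$$
\int_\HH\frac{M_t(w)}{G(w)}\,d\mu(w)\qquad\text{or}\qquad\int_{\Re w>0}(\Re w)^sM_t^{\Re w}\,d\mu(w).
$$
Then $P(\sup_tZ_t>\lambda)\le|\mu|/\lambda$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
The process $Z$ is a nonnegative supermartingale with $Z_0\le|\mu|$. The integrands are lower semicontinuous in $t$, and hence so is $Z$. The supremum may therefore be taken over rational times, and Doob's inequality applies.
\end{proof}

We use the following geometric fact, which is \cite[Lemma 2.2]{SZ}.

\begin{lemma}\label{l.SZ}
Suppose that $\gamma(t)=x_0+iy_0$ with $x_0>0$, and that $\gamma[0,t)$ is disjoint from the segment $[x_0,\gamma(t)]$. If $x\ge x_0+y_0$ and $t<T_x$, then $M_t^x\gtrsim\dist(x,\gamma[0,t])^{-s}$.
\end{lemma}

We also need a quantitative form of transience.

\begin{lemma}\label{l.return}
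There is a $\beta=\beta(\kappa)>0$ such that, for all $a,R>0$, the probability that $\gamma$ visits $\overline{B(0,a)}$ after reaching modulus $Ra$ is $\lesssim R^{-\beta}$.
\end{lemma}

\begin{proof}
By scaling, take $a=1$. For $\kappa\le4$ the statement holds with $\beta=s$ by \cite[Theorem 1.1]{FL}.

Let $\kappa>4$, and let $\tau_R$ be the first time that $|\gamma|=R$. The curve is transient, and it hits both real half-axes at arbitrarily late times \cite{RS}. So a.s.\ it eventually separates $B(0,1)$ from $\infty$. Fix $L$ such that $P(H_{\tau_L}\cap B(0,1)=\emptyset)\ge1/2$.

By \eqref{e.move}, $f_{\tau_R}$ maps $H_{\tau_R}\cap B(0,2R)$ into $B(0,9R)$. With probability at least $1/2$, the curve $\gamma^{\tau_R}$ separates this disk from $\infty$ by the time it reaches modulus $9LR$. Up to that time $|\gamma|<L'R$, where $L':=9L+8$. Hence
$$
P\bigl(H_{\tau_{L'R}}\cap B(0,2R)=\emptyset\bigm|\F_{\tau_R}\bigr)\ge1/2 .
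$$
By iteration, for $R=(L')^k$ the domain $H_{\tau_R}$ meets $B(0,2)$ with probability at most $2^{-k}$. Since $\gamma[t,\infty)\subset\overline{H_t}$, the lemma follows.
\end{proof}

\subsection{Conditioning on a point}

Fix $z\in\HH$. For integers $n$ with $4^{-n}\le\Im z$, let
$$
\sigma_n:=\inf\{t<T_z:\Upsilon_t(z)\le4^{-n}\},
$$
where $\inf\emptyset=\infty$. On $\{\sigma_n<\infty\}$, put $y_n:=\Im f_{\sigma_n}(z)$. Loewner's equation gives
$$
\partial_t\log\Im f_t(z)=-\frac2{|f_t(z)|^2},\qquad\partial_t\log\Upsilon_t(z)=-\frac{4S_t(z)^2}{|f_t(z)|^2},
$$
and therefore
\begin{equation}\label{e.y}
y_{n+1}\le y_n/2 .
\end{equation}
The map $f_{\sigma_n}$ is univalent on $B(z,4^{-n}/2)$, and $|f_{\sigma_n}'(z)|=4^ny_n$. By Koebe's growth theorem,
\begin{equation}\label{e.growth}
\frac12\le\frac{|f_{\sigma_n}(w)-f_{\sigma_n}(z)|}{4^ny_n\,|w-z|}\le2\qquad\text{for }0<|w-z|\le4^{-n-2}.
\end{equation}
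The Markov property and \eqref{e.crad} give, on $\{\sigma_n<\infty\}$,
\begin{equation}\label{e.next}
P(\sigma_{n+1}<\infty\mid\F_{\sigma_n})\lesssim S_{\sigma_n}(z)^s .
\end{equation}

Let $P^z$ be the law of two-sided radial $\SLE_\kappa$ through $z$, run until time $T_z$; see \cite{LW}. It is obtained by weighting $P$ with the bounded martingales $M_{t\wedge\sigma_n}(z)/G(z)$. Under $P^z$, a.s.\ $\sigma_n<T_z$ for all $n$ and $\sigma_n\uparrow T_z$. For a stopping time $\tau$ and an event $\mathcal A\in\F_\tau$,
\begin{equation}\label{e.tilt}
P^z(\mathcal A,\ \tau<T_z)=E\bigl[M_\tau(z);\,\mathcal A,\ \tau<T_z\bigr]/G(z).
\end{equation}
The family $(P^z)$ is scale invariant. Given $\F_\tau$, on $\{\tau<T_z\}$, the $P^z$-law of $\gamma^\tau$ is $P^{f_\tau(z)}$.

The next lemma is a crude relative of the escape estimates proved in \cite{FL} for $\kappa\le4$.

\begin{lemma}\label{l.escape}
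Let $\delta,R>0$ and $4^{-n}\le\Im z/4$. Then
\begin{gather}
P^z\bigl(S_{\sigma_n}(z)\le\delta\bigm|\F_{\sigma_{n-1}}\bigr)\lesssim\delta^s,\label{e.angle}\\
P^z\Bigl(\sup_{t<T_z}|\gamma(t)|>R|z|\Bigr)\lesssim R^{-s/2}.\label{e.escape}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e.tilt}, the left side of \eqref{e.angle} is at most
$$
4^\alpha\delta^s\,P(\sigma_n<\infty\mid\F_{\sigma_{n-1}})/S_{\sigma_{n-1}}(z)^s,
$$
and \eqref{e.next} applies.

For \eqref{e.escape}, we may assume that $R\ge2$ and $\Im z=1$, so that $G(z)=|z|^{-s}$. Let $b:=R|z|$, let $\tau$ be the first time that $|\gamma|=b$, and suppose that $\tau<T_z$. Almost surely $\gamma(\tau)\ne\pm b$. The ray $\{v\gamma(\tau):v>1\}$ then joins the tip to $\infty$ in $H_\tau$, so its image under $f_\tau$ separates the two real half-axes.

Brownian motion from $f_\tau(z)$ leaves $\HH$ through each half-axis with probability at least $S_\tau(z)/\pi$. To reach one of them it must cross the image of the ray. Thus $S_\tau(z)/\pi$ is at most the probability that Brownian motion from $z$ reaches modulus $b$ before leaving $H_\tau$. Comparison with $\HH$, and Beurling's estimate together with \eqref{e.koebe}, give
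$$
S_\tau(z)\lesssim b^{-1}\wedge(\Upsilon_\tau(z)/b)^{1/2}.
$$
Use the first bound when $\Upsilon_\tau(z)>1/4$. Use the second bound and \eqref{e.crad} when $4^{-k-1}<\Upsilon_\tau(z)\le4^{-k}$ with $k\ge1$. We obtain
$$
E[M_\tau(z);\tau<T_z]\lesssim b^{-s}+\sum_{k\ge1}4^{-k\alpha}|z|^{-s}\cdot4^{k\alpha}(4^{-k}/b)^{s/2}\lesssim|z|^{-s}R^{-s/2}.
$$
Now apply \eqref{e.tilt}.
\end{proof}

To measure how well a point is seen from the tip, we use the function
$$
\psi(\zeta):=\frac{\Im\zeta}{1+|\zeta|},\qquad\zeta\in\overline\HH .
$$
It is $2$-Lipschitz with values in $[0,1]$. So for $y>0$, $w\in\HH$ and $t\ge u$,
\begin{equation}\label{e.psi}
\psi\Bigl(\frac{f_t(w)}y\Bigr)\le S_t(w),\qquad\Bigl|\psi\Bigl(\frac{f_t(w)}y\Bigr)-\psi\Bigl(\frac{f_u(w)}y\Bigr)\Bigr|\le\frac{14\rho(u,t)}y .
\end{equation}

\begin{lemma}\label{l.pos}
The function $\Phi(\zeta,\omega):=E^\zeta\bigl[\inf_{t<T_\zeta}\psi(f_t(\omega))\bigr]$ is bounded away from $0$ on compact subsets of $\{(\zeta,\omega)\in\HH^2:\zeta\ne\omega\}$.
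\end{lemma}

\begin{proof}
It suffices to find a positive lower bound near each pair $(\zeta_0,\omega_0)$. Fix $R$ so that the probability in \eqref{e.escape} is at most $1/2$. Take a simple polygonal arc from $0$ to $\zeta_0$ which, apart from its initial point, lies in $\HH\setminus\{\omega_0\}$. It has a continuous driving function $\widetilde W$ on an interval $[0,t_0]$, with centered Loewner maps $\tilde f_t$.

The points $\tilde f_t(\omega_0)$, $t\le t_0$, form a compact subset of $\HH$. Hence $\psi(\tilde f_t(\omega_0))\ge3b$ on $[0,t_0]$ for some $b>0$. The lifetime of $\zeta_0$ is $t_0$, so there is a $t_1<t_0$ with $|\tilde f_{t_1}(\zeta_0)|<b/(14R)$.

By continuous dependence in Loewner's equation, there is an $\eps>0$ with the following property. If $|\zeta-\zeta_0|<\eps$, $|\omega-\omega_0|<\eps$ and $\max_{[0,t_1]}|W-\widetilde W|<\eps$, then $t_1<T_\zeta$ and
$$
\inf_{t\le t_1}\psi(f_t(\omega))\ge2b,\qquad|f_{t_1}(\zeta)|\le\frac b{14R},\qquad\frac{M_{t_1}(\zeta)}{G(\zeta)}\ge\eps .
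$$
The condition on $W$ has $P$-probability $q>0$, and hence $P^\zeta$-probability at least $\eps q$. Given $\F_{t_1}$ on this event, with $P^\zeta$-probability at least $1/2$ we have $\rho(t_1,t)\le b/14$ for all $t\in[t_1,T_\zeta)$. In that case $\psi(f_t(\omega))\ge b$ for all $t<T_\zeta$, by \eqref{e.psi}. Thus $\Phi(\zeta,\omega)\ge b\eps q/2$.
\end{proof}

\subsection{Visibility estimate}

We now show that, with high probability given that the curve visits a small disk, a fixed proportion of any prescribed list of scales is visible during \emph{every} visit to the disk.

\begin{prop}\label{p.vis}
There is a $p=p(\kappa)>0$ for which the following holds. Let $z\in\HH$, and let $n_1<\dots<n_m=N$ be integers with $4^{-n_1}\le\Im z/4$. Let $\mu_i$ be a probability measure on $\{w:4^{-n_i-4}\le|w-z|\le4^{-n_i-2}\}$, and let $D:=\{w:|w-z|\le4^{-N-2}\}$. Then the event
$$
\mathcal E:=\Bigl\{\text{for some }t,\ \ \gamma(t)\in D\ \text{ and }\ \sum_{i=1}^m\int S_t(w)^s\,d\mu_i(w)<pm\Bigr\}
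$$
satisfies $P(\mathcal E)\lesssim m^{-6}\,4^{-N\alpha}G(z)$.
\end{prop}

\begin{proof}
We first work under $P^z$. Write $\mathcal G_n:=\F_{\sigma_n}$, and define
$$
\xi_i:=\int\inf_{\sigma_{n_i}\le t<T_z}\psi\bigl(f_t(w)/y_{n_i}\bigr)\,d\mu_i(w)\in[0,1].
$$
We claim that there are $p_0>0$ and $\theta<1$, depending only on $\kappa$, such that
\begin{gather}
E^z[\xi_i\mid\mathcal G_{n_i-1}]\ge p_0,\label{e.mean}\\
\bigl\|\xi_i-E^z[\xi_i\mid\mathcal G_{n_i+l}]\bigr\|_{12}\lesssim\theta^{\,l}\qquad(l\ge0),\label{e.mix}
\end{gather}
where $\|\cdot\|_{12}$ is the norm in $L^{12}(P^z)$.

To prove \eqref{e.mean}, put $n=n_i$. By \eqref{e.angle}, there is a $\delta=\delta(\kappa)>0$ such that $S_{\sigma_n}(z)>\delta$ with conditional probability at least $1/2$ given $\mathcal G_{n-1}$. On this event, for $w$ in the support of $\mu_i$, the points $\zeta:=f_{\sigma_n}(z)/y_n$ and $\omega:=f_{\sigma_n}(w)/y_n$ satisfy
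$$
\Im\zeta=1,\qquad|\zeta|\le1/\delta,\qquad1/512\le|\omega-\zeta|\le1/8,
$$
by \eqref{e.growth}. The conditional expectation given $\mathcal G_n$ of the integrand in $\xi_i$ is $\Phi(\zeta,\omega)$. So \eqref{e.mean} follows from Lemma~\ref{l.pos}.

To prove \eqref{e.mix}, put $n=n_i+l$ and $\rho_n:=\sup_{\sigma_n\le t<T_z}\rho(\sigma_n,t)$. Let $\xi_i'$ be defined like $\xi_i$, with the infimum restricted to $t\le\sigma_n$. It is $\mathcal G_n$-measurable, and by \eqref{e.psi} and \eqref{e.y},
$$
0\le\xi_i'-\xi_i\le1\wedge\bigl(14\cdot2^{-l}\rho_n/y_n\bigr).
$$
By Lemma~\ref{l.escape} and the Markov property,
$$
P^z(\rho_n>Ry_n)\le P^z\bigl(S_{\sigma_n}(z)\le R^{-1/2}\bigr)+P^z\bigl(\rho_n>R^{1/2}|f_{\sigma_n}(z)|\bigr)\lesssim R^{-s/4}.
$$
Taking $R=2^{l/2}$ gives $\|\xi_i'-\xi_i\|_{12}\lesssim2^{-l/2}+2^{-ls/96}$, which proves \eqref{e.mix}.

Next we use the standard decomposition of a weakly dependent sum into martingales, as in \cite{mcleish}. Let
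$$
\Delta_{i,l}:=E^z[\xi_i\mid\mathcal G_{n_i+l}]-E^z[\xi_i\mid\mathcal G_{n_i+l-1}].
$$
By \eqref{e.mix}, $\|\Delta_{i,l}\|_{12}\lesssim\theta^{\,l}$ and $\xi_i-E^z[\xi_i\mid\mathcal G_{n_i-1}]=\sum_{l\ge0}\Delta_{i,l}$. For fixed $l$, the variables $\Delta_{1,l},\dots,\Delta_{m,l}$ are martingale differences, because the $n_i$ are strictly increasing. Burkholder's inequality gives $\|\sum_i\Delta_{i,l}\|_{12}\lesssim\theta^{\,l}\sqrt m$. Summing over $l$, and using \eqref{e.mean} and Markov's inequality, we get
\begin{equation}\label{e.lln}
P^z\Bigl(\sum_i\xi_i<p_0m/2\Bigr)\lesssim m^{-6}.
\end{equation}

We now return to $P$. Suppose that $\gamma$ first hits $D$ at time $t_D$. For $t<t_D$, the connected set $D$ avoids $\partial H_t$ and contains the point $\gamma(t_D)\in\overline{H_t}$, so $D\subset H_t$. By \eqref{e.koebe}, it follows that $\sigma_{N+1}<t_D$. Also, by \eqref{e.crad},
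\begin{equation}\label{e.reach}
P(\sigma_N<\infty)\lesssim4^{-N\alpha}G(z).
\end{equation}
We may therefore assume that $p_0m/4>3$. On $\{\sigma_N<\infty\}$, define
$$
X:=\sum_i\int\psi\bigl(f_{\sigma_N}(w)/y_{n_i}\bigr)\,d\mu_i(w),
$$
and let $\mathcal E_1:=\{\sigma_N<\infty,\ X<p_0m/2\}\in\mathcal G_N$. Under $P^z$ we have $X\ge\sum_i\xi_i$. Hence \eqref{e.next}, \eqref{e.tilt} and \eqref{e.lln} give
$$
P(\mathcal E\cap\mathcal E_1)\lesssim E[S_{\sigma_N}(z)^s;\mathcal E_1]=4^{-N\alpha}G(z)\,P^z(\mathcal E_1)\lesssim m^{-6}4^{-N\alpha}G(z).
$$

It remains to bound $P(\mathcal E\setminus\mathcal E_1)$. Set $p:=(p_0/4)^{s\vee1}$. On $\mathcal E\setminus\mathcal E_1$, let $t$ be as in the definition of $\mathcal E$. Then $\sum_i\int S_t\,d\mu_i<p_0m/4$, by Jensen's inequality if $s>1$ and trivially otherwise. Put $x:=14\rho(\sigma_N,t)/y_N$. Since $y_{n_i}\ge2^{m-i}y_N$, we get from \eqref{e.psi} that
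$$
p_0m/4\le X-\sum_i\int S_t\,d\mu_i\le\sum_{k\ge0}(1\wedge2^{-k}x)\le3+\log_2(x\vee1).
$$
Thus $\gamma^{\sigma_N}$ visits $f_{\sigma_N}(D)$ after reaching modulus $Ry_N$, where $R:=2^{p_0m/4-3}/14$.

Write $S:=S_{\sigma_N}(z)$. By \eqref{e.growth}, $f_{\sigma_N}(D)\subset B(0,2y_N/S)$. By Lemma~\ref{l.return} and \eqref{e.next}, on $\{\sigma_N<\infty\}$,
$$
P(\mathcal E\setminus\mathcal E_1\mid\mathcal G_N)\lesssim(RS)^{-\beta}\wedge S^s\le R^{-\beta/2}\vee R^{-s/2}\lesssim m^{-6}.
$$
Together with \eqref{e.reach}, this completes the proof.
\end{proof}

\section{Hitting estimates}\label{s.hit}

The trace $\gamma$ is a random closed set. By Choquet's capacitability theorem, $P(\gamma\cap A\ne\emptyset)$ is the supremum of the same quantity over the compact subsets of the Borel set $A$. The same is true of $\Cp(A)$, by inner regularity of measures. So it suffices to prove Theorem~\ref{t.main} for compact $A\subset\Hs$.

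\subsection{Lower bound}

Let $\mu$ be a probability measure on $A$ with finite energy, and let $0<\eps<\dist(0,A)$. Set
$$
Y:=\int\frac{\mathbf 1\{\dist(z,\gamma)\le\eps\}}{\phi(z,\eps)}\,d\mu(z).
$$
By \eqref{e.one}, $EY\gtrsim1$. For $z,w\in A$ we have
$$
P(\dist(z,\gamma)\le\eps,\ \dist(w,\gamma)\le\eps)\lesssim\phi(z,\eps)\,\phi(w,\eps)\,K(z,w).
$$
For $|z-w|>\eps$ this follows from \eqref{e.two} and \eqref{e.K}. For $|z-w|\le\eps$ it follows from \eqref{e.one}, since then $\phi(w,\eps)K(z,w)\gtrsim1$. Thus $EY^2\lesssim I(\mu)$, and the Cauchy--Schwarz inequality gives
$$
P(\dist(A,\gamma)\le\eps)\ge P(Y>0)\gtrsim1/I(\mu).
$$
Letting $\eps\downarrow0$ and optimizing over $\mu$ proves the lower bound. \qed

\subsection{Potentials along the curve}

Let $\mu$ be a finite measure on $\Hs$. We associate with it a maximal function, two boundary potentials and an interior potential. These are defined on $\Hs$ by
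\begin{align*}
\mathcal M(z)&:=\sup_{r>0}\frac{\mu(B(z,r))}{\phi(z,r)},\\
V^+(z)&:=\mathbf 1\{\Re z>0\}\int_{\Re w>\Re z+\Im z}\Bigl(\frac{\Re w}{\Re w-\Re z}\Bigr)^s\,d\mu(w),\\
U(z)&:=\int_{0<|w-z|\le4^{-5}\Im z}K(z,w)\,d\mu(w),
\end{align*}
and $V^-$ is the mirror image of $V^+$, with the negative half-axis in place of the positive one.

\begin{prop}\label{p.weak}
Let $J$ be any of the functions $\mathcal M$, $V^+$, $V^-$, $U$. For all $\lambda>0$,
$$
P\bigl(J(z)>\lambda\text{ for some }z\in\gamma\setminus\{0\}\bigr)\lesssim|\mu|/\lambda .
$$
\end{prop}

\begin{proof}[Proof for $\mathcal M$]
We may assume that $|\mu|<\lambda$. If $\mathcal M(z)>\lambda$, then $\mu(B(z,r))>\lambda\phi(z,r)$ for some $r$, and necessarily $r<|z|$. Fix $R$. By Vitali's covering lemma, there are disjoint disks $B(z_i,r_i)$ of this kind such that the disks $B(z_i,5r_i)$ cover $\{\mathcal M>\lambda\}\cap B(0,R)$. By \eqref{e.one}, the probability of hitting this set is $\lesssim\sum_i\phi(z_i,r_i)\le|\mu|/\lambda$. Now let $R\to\infty$.
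\end{proof}

\begin{proof}[Proof for $V^\pm$]
By symmetry, consider $V^+$. Suppose that $z\in\gamma$ and $V^+(z)>\lambda$. Let $x_0:=\Re z>0$, and let $t$ be the first time that $\gamma$ meets the segment $[x_0,z]$.

Let $x>x_0+\Im z$. Then $t<T_x$. Otherwise the curve would have hit $[x,\infty)$ before time $t$, separating the segment from $\infty$, and could never visit the segment. So Lemma~\ref{l.SZ} applies, and gives $M_t^x\gtrsim(x-x_0)^{-s}$. The second process in Lemma~\ref{l.doob} therefore satisfies $Z_t\gtrsim V^+(z)>\lambda$, and that lemma finishes the proof.
\end{proof}

\begin{proof}[Proof for $U$]
\emph{Step 1: discretization.} Let $\QQ$ be the family of squares
$$
Q=[j\ell,(j+1)\ell)\times[k\ell,(k+1)\ell),
$$
where $\ell=\ell(Q)$ is an integer power of $4$, and $j,k$ are integers with $k\ge4^5$. Let $z_Q$ be the center of $Q$, and let $3Q$ be the concentric half-open square of side $3\ell$. Let $\hat Q$ be the square containing $Q$ in the grid of mesh $4\ell$. Define the ring $\RR(Q):=3\hat Q\setminus3Q$. For $z\in Q$ and $w\in\RR(Q)$,
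\begin{equation}\label{e.ring}
\ell(Q)\le|w-z|\le12\ell(Q),\qquad G(w)\asymp G(z)\asymp G(z_Q).
\end{equation}
Put
$$
\phi(Q):=\ell(Q)^\alpha G(z_Q),\qquad a(Q):=\frac{\mu(\RR(Q))}{\phi(Q)},\qquad b(Q):=\frac{\mu(3\hat Q)}{\phi(Q)}.
$$
Then $a(Q)\le b(Q)\lesssim\mathcal M(z)$ for every $z\in Q$. Below, all squares denoted by $Q$ or $Q'$ belong to $\QQ$. Set
$$
V(Q):=\sum_{Q'\supseteq Q}a(Q'),\qquad V(z):=\sum_{Q\ni z}a(Q).
$$
The squares containing a point $z\in\HH$ form a chain with a largest member $Q$, and $\Im z<4^5\ell(\hat Q)$. Their rings are disjoint and have union $3\hat Q\setminus\{z\}$. By \eqref{e.K} and \eqref{e.ring}, $U(z)\lesssim V(z)$. Also $U=0$ on $\R$. Since $V$ is linear in $\mu$, it is enough to prove that
\begin{equation}\label{e.goal}
P\bigl(V(z)>5\text{ for some }z\in\gamma\cap\HH\bigr)\lesssim|\mu| .
\end{equation}

Call $Q$ \emph{admissible} if $V(Q)\le6$ and $b(Q')\le1$ for all $Q'\supseteq Q$. For an integer $j\ge0$, say that $Q$ has \emph{class} $j$ if $2^{-j-1}<a(Q)\le2^{-j}$.

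\smallskip\noindent\emph{Step 2: overlap.} We claim that
\begin{equation}\label{e.overlap}
\sum_{Q\text{ admissible of class }j}\mu(\RR(Q))\lesssim2^j|\mu| .
\end{equation}
Fix $w$, and let $\mathcal S$ be a finite nonempty family of admissible squares of class $j$ whose rings contain $w$. It suffices to show that $\#\mathcal S\lesssim2^j$. By \eqref{e.ring}, $\mathcal S$ has boundedly many members of each size.

Let $Q_0$ be a smallest member of $\mathcal S$, and let $Q_0\subset Q_1\subset\dots\subset Q_k$ be all the squares of $\QQ$ containing it. Then $3\hat Q_i=3Q_0\cup\RR(Q_0)\cup\dots\cup\RR(Q_i)$ and $\phi(Q_i)\asymp4^{i\alpha}\phi(Q_0)$. Since $Q_0$ is admissible,
\begin{equation}\label{e.bsum}
\sum_{i\le k}b(Q_i)\lesssim\sum_{i\le k}\Bigl(4^{-i\alpha}b(Q_0)+\sum_{l\le i}4^{-(i-l)\alpha}a(Q_l)\Bigr)\lesssim1 .
\end{equation}
Suppose that $Q\in\mathcal S$ has side $4^i\ell(Q_0)$. By \eqref{e.ring}, $\RR(Q)$ lies within distance $36\ell(Q)$ of $z_{Q_0}$. If $i+2\le k$, it follows that $\RR(Q)\subset3\hat Q_{i+2}$. Moreover $\phi(Q)\asymp\ell(Q)^\alpha G(w)\asymp\phi(Q_{i+2})$, so $b(Q_{i+2})\gtrsim a(Q)>2^{-j-1}$. By \eqref{e.bsum}, the number of such $i$ is $\lesssim2^j$. Only boundedly many $i$ with $i+2>k$ can occur, since $\ell(Q)\lesssim\Im w\lesssim\ell(Q_k)$. This proves \eqref{e.overlap}.

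\smallskip\noindent\emph{Step 3: the exceptional event.} If $a(Q)>0$, let $\mu_Q$ be the restriction of $\mu$ to $\RR(Q)$, normalized to have mass $1$. For an admissible square $Q$ of class $j$, let $\mathcal C(Q)$ be the set of squares $Q'\supseteq Q$ of class $j$, and let $m(Q):=\#\mathcal C(Q)$. Define
$$
\mathcal E_Q:=\Bigl\{\text{for some }t,\ \ \gamma(t)\in Q\ \text{ and }\sum_{Q'\in\mathcal C(Q)}\int S_t^s\,d\mu_{Q'}<p\,m(Q)\Bigr\}.
$$
By \eqref{e.ring}, Proposition~\ref{p.vis} applies with $z=z_Q$ and with the numbers $4^{-n_i}$ equal to $4^4\ell(Q')$, $Q'\in\mathcal C(Q)$. If $m(Q)\ge2^{j/2}$, it gives
$$
P(\mathcal E_Q)\lesssim2^{-3j}\phi(Q)\lesssim2^{-2j}\mu(\RR(Q)).
$$
Let $\mathcal B$ be the event that $\gamma$ meets a square with $b(Q)>1$, or that $\mathcal E_Q$ occurs for some $j$ and some admissible $Q$ of class $j$ with $m(Q)\ge2^{j/2}$. By the estimate for $\mathcal M$ and by \eqref{e.overlap},
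$$
P(\mathcal B)\lesssim|\mu|+\sum_{j\ge0}2^{-j}|\mu|\lesssim|\mu| .
$$

\smallskip\noindent\emph{Step 4: conclusion.} Suppose that $\mathcal B$ does not occur, and that $z=\gamma(t)\in\HH$ satisfies $V(z)>5$. Let $Q_*$ be the largest square containing $z$ with $V(Q_*)>5$. Every square containing $z$ has $a(Q)\le b(Q)\le1$. Hence $V(Q_*)\le6$, and all $Q\supseteq Q_*$ are admissible.

Let $\mathcal C_j$ be the set of squares $Q\supseteq Q_*$ of class $j$. The classes with $\#\mathcal C_j<2^{j/2}$ contribute at most $\sum_j2^{-j/2}<4$ to $V(Q_*)$. So the other classes contribute more than $1$. For each of those classes, $\mathcal E_Q$ does not occur when $Q$ is the smallest square in $\mathcal C_j$. Therefore
$$
\sum_{Q\in\mathcal C_j}a(Q)\int S_t^s\,d\mu_Q\ge2^{-j-1}p\,\#\mathcal C_j\ge\frac p2\sum_{Q\in\mathcal C_j}a(Q).
$$
If $Q\ni z$ and $w\in\RR(Q)\cap H_t$, then $\Upsilon_t(w)\le2|w-z|\le24\ell(Q)$ by \eqref{e.koebe}. Hence $M_t(w)/G(w)\gtrsim S_t(w)^s/\phi(Q)$ for all $w\in\RR(Q)$. As the rings are disjoint,
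$$
\int_\HH\frac{M_t(w)}{G(w)}\,d\mu(w)\gtrsim\sum_j\sum_{Q\in\mathcal C_j}a(Q)\int S_t^s\,d\mu_Q\ge\frac p2 .
$$
By Lemma~\ref{l.doob}, the probability that this happens for some $t$ is $\lesssim|\mu|$. This proves \eqref{e.goal}.
\end{proof}

\subsection{Upper bound}

Let $A\subset\Hs$ be compact, and let $\tau$ be the first time that $\gamma$ hits $A$. Let $\mu(\cdot):=P(\tau<\infty,\ \gamma(\tau)\in\cdot\,)$, so that $|\mu|=P(\gamma\cap A\ne\emptyset)$. We may assume that $|\mu|>0$.

Let $F$ be the set of points of $A$ at which the functions $\mathcal M$, $V^\pm$ and $U$ associated with $\mu$ are all at most $\lambda$. By Proposition~\ref{p.weak},
$$
\mu(A\setminus F)\le P\bigl(\gamma\cap(A\setminus F)\ne\emptyset\bigr)\lesssim|\mu|/\lambda .
$$
Fix $\lambda=\lambda(\kappa)$ so that $\mu(F)\ge|\mu|/2$, and let $\nu$ be the restriction of $\mu$ to $F$.

We show that $I(\nu)\lesssim|\nu|$. Since $\mathcal M$ is finite on $F$, the measure $\nu$ has no atoms, and the diagonal may be ignored. Write $d:=|z-w|$. After exchanging $z$ and $w$ if necessary, every pair of distinct points is of one of the four types below. For each type and each fixed $z\in F$, we check that the integral of $K(z,w)$ with respect to $\nu(dw)$ is $\lesssim1$.
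\begin{enumerate}
\item $0<d\le4^{-5}\Im z$. The integral is at most $U(z)$.
\item $4^{-5}\Im z<d\le4\Im z$. Here $K(z,w)\lesssim1/\phi(z,5\Im z)$ by \eqref{e.K}, so the integral is $\lesssim\mathcal M(z)$.
\item $d>4(\Im z\vee\Im w)$ and $\Re z\cdot\Re w\le0$. Here $|z|+|w|\le3d/2$, so $K(z,w)\le(3/2)^s$.
\item $d>4(\Im z\vee\Im w)$, and either $0<\Re z<\Re w$ or $\Re w<\Re z<0$. In the first case, $\Re w-\Re z\ge3d/4>\Im z$ and
$$
K(z,w)\le\Bigl(\frac{2\Re w+d/2}d\Bigr)^s\le\Bigl(\frac{3\Re w}{\Re w-\Re z}\Bigr)^s .
$$
So the integral is $\lesssim V^+(z)$. In the second case it is $\lesssim V^-(z)$.
\end{enumerate}
Thus $I(\nu)\lesssim|\nu|$, and
$$
\Cp(A)\ge|\nu|^2/I(\nu)\gtrsim|\nu|\ge P(\gamma\cap A\ne\emptyset)/2 .
$$
This completes the proof of Theorem~\ref{t.main}. \qed

\begin{proof}[Proof of Corollary~\ref{c.polar}]
On each compact subset of $\HH$, the kernel $K(z,w)$ is comparable to $|z-w|^{-\alpha}$. On each compact subset of $\R\setminus\{0\}$, it is comparable to $|z-w|^{-s}$. Countably many such sets cover $\Hs$, and a countable union of Borel sets of zero Riesz capacity has zero capacity. So (i) follows from Theorem~\ref{t.main}.

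For (ii), we use a theorem of Lyons \cite{lyons} in the form given by Peres \cite{peres}. It states that for $0<\beta<2$, fractal percolation with parameter $2^{-\beta}$ in the unit square hits a closed subset $A$ of the square with probability comparable to $\Cp_\beta(A)$, with constants depending only on $\beta$. Take $\beta=\alpha$ and rescale.
\end{proof}

\section{Proximity estimates}\label{s.prox}

\subsection{General sets}

\begin{proof}[Proof of Theorem~\ref{t.wiener}]
Both convergence statements follow from Theorem~\ref{t.main} and the Borel--Cantelli lemma.

Suppose that $\sum_{n\ge0}\Cp(A_n)=\infty$, and let $R>0$. Choose a finite set $\mathcal N$ of integers $n$ with $2^n\ge R$, all of the same parity, such that $m:=\sum_{n\in\mathcal N}\Cp(A_n)\ge1$. For $n\in\mathcal N$, take a measure $\mu_n$ on $A_n$ with mass $\Cp(A_n)$ and energy at most $2\Cp(A_n)$. Since $K(z,w)\le3^s$ when $|w|\ge2|z|$, the sum of these measures has energy at most $2m+3^sm^2$. Hence
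\begin{equation}\label{e.tail}
\Cp\bigl(A\setminus B(0,R)\bigr)\ge1/(2+3^s)\qquad\text{for all }R>0 .
\end{equation}

To pass to an almost sure statement, we argue as in \cite[Section 3.2]{SZ}. Fix $t$. Near $\infty$, the map $f_t$ extends by reflection, commutes with complex conjugation, and has the form $f_t(z)=z-W_t+O(1/z)$. So there is a finite $\F_t$-measurable $R_t$ such that $|f_t(z)|\le2|z|$ and $|f_t(z)-f_t(w)|\ge|z-w|/2$ whenever $|z|,|w|\ge R_t$. For such points of $\overline\HH$,
$$
K(f_t(z),f_t(w))\le4^sK(z,w).
$$
By \eqref{e.tail}, $\Cp\bigl(f_t(A\setminus B(0,R))\bigr)\gtrsim1$ for $R\ge R_t$. Apply Theorem~\ref{t.main} to $\gamma^t$ and let $R\to\infty$. We get
$$
P(\gamma\cap A\text{ is unbounded}\mid\F_t)\gtrsim1\qquad\text{a.s.}
$$
As $t\to\infty$, L\'evy's $0$--$1$ law shows that $\gamma\cap A$ is a.s.\ unbounded.

If $\sum_{n<0}\Cp(A_n)=\infty$, the proof of \eqref{e.tail} gives $\Cp(A\cap B(0,r))\gtrsim1$ for all $r>0$. Thus $\gamma\cap A$ accumulates at $0$ with positive probability. By Lemma~\ref{l.return}, a.s.\ $\gamma[t,\infty)$ is at positive distance from $0$ for every $t>0$. The event in question therefore belongs to $\F_t$ for every $t>0$, and Blumenthal's $0$--$1$ law applies.
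\end{proof}

\subsection{Graphs}

\begin{proof}[Proof of Theorem~\ref{t.graph}]
For a Borel set $J\subset[r,\infty)$, let
$$
\Theta^h_J:=\{x+iy:x\in J,\ 0\le y\le h(x)\},\qquad\Theta^h:=\Theta^h_{[r,\infty)}.
$$
We begin with two reductions. Since $\alpha<1$, a line segment in $\HH$ has positive capacity. Capacity is scale invariant, so Theorem~\ref{t.wiener} shows that $\gamma$ a.s.\ visits the imaginary axis at arbitrarily late times. If it also visits $\Theta^h$ at arbitrarily late times, then by transience it must cross $\Gamma^h$ arbitrarily far from $0$. So a.s.\ $\gamma\cap\Gamma^h$ is unbounded if and only if $\gamma\cap\Theta^h$ is.

Next, if $h(x)\ge x/2$ for arbitrarily large $x$, then $\Theta^{\bar h}$ contains the segments $[x,x+ix/2]$ for those $x$. In this case Theorem~\ref{t.wiener} shows that $\gamma$ meets both $\Theta^{\bar h}$ and $\Theta^h$ in unbounded sets. Otherwise these two regions agree outside a bounded set. We may therefore assume that $h=\bar h$.

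Let $\cp_h$ be the capacity on $[r,\infty)$ defined by the kernel
$$
K_h(x,u):=\Bigl(\frac{x+u}{L(x,u)}\Bigr)^s,\qquad L(x,u):=|x-u|+h(x)+h(u).
$$
We claim that
\begin{equation}\label{e.proj}
\Cp(\Theta^h_J)\asymp\cp_h(J).
\end{equation}
For $z,w\in\Theta^h$ we have $K(z,w)\ge K_h(\Re z,\Re w)$, so projecting measures to the real line gives one inequality. For the other, spread the mass at each $x$ uniformly over the segment $[x+ih(x)/2,\,x+ih(x)]$. If $z$ and $w$ are independent and uniform on the segments over $x$ and $u$, then $|z-\bar w|\ge L(x,u)/3$ and $|z|+|w|\le2(x+u)$. Because $\alpha<1$,
$$
E|z-w|^{-\alpha}\lesssim\bigl(|x-u|\vee h(x)\vee h(u)\bigr)^{-\alpha}\lesssim L(x,u)^{-\alpha}.
$$
Hence $E\,K(z,w)\lesssim K_h(x,u)$, and \eqref{e.proj} follows.

On $\Theta^h$ we have $\Re z\le|z|\le2\Re z$. Also, $\Cp$ is subadditive up to a constant factor, by Theorem~\ref{t.main}. So the series in Theorem~\ref{t.wiener} for $A=\Theta^h$ converges if and only if $\sum_n\cp_h([2^n,2^{n+1}))$ does. When $\kappa=4$ we have $s=1$, and the terms of this series are comparable to $c_n$. This proves (ii).

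Now let $\kappa<4$, so that $s>1$, and put $m(dx):=h^*(x)^{s-1}x^{-s}\,dx$. Suppose first that $m$ is finite. Define $x_0:=r$ and $x_{k+1}:=x_k+h^*(x_k)/2$. Then $x_k\to\infty$, and $h^*\asymp h^*(x_k)$ on $[x_k,x_{k+1}]$. The part of $\Theta^h$ over this interval lies in $B(x_k,2h^*(x_k))$. By \eqref{e.one}, it is hit with probability $\lesssim(h^*(x_k)/x_k)^s\lesssim m([x_k,x_{k+1}])$. The Borel--Cantelli lemma shows that $\gamma\cap\Theta^h$ is a.s.\ bounded.

Suppose that $m$ is infinite. Given $R\ge2r$, let $m_R$ be the restriction of $m$ to an interval $[R,R']$ of mass $1$. We estimate its energy for the kernel $K_{h^*}$. Pairs with $u/x\notin[1/2,2]$ contribute at most $3^s$. For the other pairs we may assume by symmetry that $h^*(u)\le h^*(x)$. For fixed $x$, their contribution is then
$$
\lesssim\int_\R\frac{h^*(x)^{s-1}}{(|x-u|+h^*(x))^s}\,du\lesssim1 .
$$
So the energy is $\lesssim1$.

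For each $x$, let $x'$ be the first point in a fixed enumeration of the rationals in $[r,\infty)$ such that $h(x')-|x-x'|\ge h^*(x)/2$. Then $2x/3\le x'\le2x$, and
$$
L(x',u')\ge|x-u|+\bigl(h^*(x)+h^*(u)\bigr)/2 .
$$
Thus $K_h(x',u')\le4^sK_{h^*}(x,u)$. The image of $m_R$ under $x\mapsto x'$ shows that $\cp_h([2R/3,\infty))\gtrsim1$. By \eqref{e.proj} and Theorem~\ref{t.main}, the probability that $\gamma$ hits $\Theta^h_{[2R/3,\infty)}$ is $\gtrsim1$, uniformly in $R$. Hence $\gamma\cap\Theta^h$ is unbounded with positive probability, and so a.s.\ by Theorem~\ref{t.wiener}.
\end{proof}

\begin{remark}\label{r.ex}
Some assumption on $h$ is necessary for the test \eqref{e.SZ}. For $\kappa<4$, add to $e^{-x}$ a spike of height $2^{n-1}$ at each point $2^n$. If the spikes are thin enough, then \eqref{e.SZ} holds. The integral in Theorem~\ref{t.graph}(i) diverges, however, so the intersection is a.s.\ unbounded.

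For $\kappa=4$, let $\delta_n:=1/(n\log n)$, and consider the $1$-Lipschitz function
$$
h(x):=e^{-x}\vee\max_{n\ge3}\bigl(2^n\delta_n-|x-2^n|\bigr),\qquad x\ge2 .
$$
The $n$th tent contributes $\lesssim\delta_n/\log(1/\delta_n)$ to the integral in \eqref{e.SZ}, so that integral converges. On the other hand, the uniform measure on $[2^n,\,2^n+2^{n-1}\delta_n]$ shows that $c_n\ge\delta_n$. Thus $\sum_nc_n=\infty$, and $\gamma\cap\Gamma^h$ is a.s.\ unbounded.
\end{remark}

\end{document}
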